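\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\V}{{\rm V}}
\newcommand{\T}{{\rm T}}
\newcommand{\N}{{\rm N}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Linking ring structures]{Linking ring structures via Sylow's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An LR-structure is a highly symmetric decomposition of a tetravalent graph into cycles of two colours. Conder, Morgan and Poto\v{c}nik settled two problems of Poto\v{c}nik and Wilson on the uniqueness and self-duality of these structures, using the classification of $2$-transitive amalgams of index $(4,2)$ and computer calculations. We give a short proof that needs nothing beyond Sylow's theorem. We also show that, contrary to an additional assertion in their paper, a $7$-arc-transitive group can contain an LR-subgroup.
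\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is a class of cycle decompositions of tetravalent graphs, known as {\em linking ring structures} or {\em LR-structures}. Poto\v{c}nik and Wilson introduced them in \cite{LR1} in order to describe the tetravalent semisymmetric graphs of girth $4$, and gave further constructions in \cite{LR2,LR3}. Two problems from \cite{LR1} (Question~\ref{q} and Conjecture~\ref{c} below) were taken up by Conder, Morgan and Poto\v{c}nik in \cite{CMP}. Our purpose is to give an elementary proof of their solution.

Throughout, $\Gamma$ is a connected simple tetravalent graph, finite or infinite. A {\em cycle} is a connected $2$-regular subgraph, and so may be a two-way infinite path. An {\em $s$-arc} is a walk $(x_0,\dots,x_s)$ with $x_{i-1}\ne x_{i+1}$ for $0<i<s$, and an {\em arc} is a $1$-arc. For $G\le\Aut(\Gamma)$, we write $G_v$ and $G_{vu}$ for the stabilisers of a vertex $v$ and an arc $(v,u)$, and $G_v^{\Gamma(v)}$ for the group induced by $G_v$ on the neighbourhood $\Gamma(v)$. The group $G$ is {\em discrete} if its vertex-stabilisers are finite. The next two definitions are equivalent to those in \cite{CMP}.

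\begin{definition}
\label{def:LRgroup}
A group $G\le \Aut(\Gamma)$ is an {\em LR-group} if it has one orbit on vertices and two orbits on edges, and $G_v^{\Gamma(v)}$ is permutation isomorphic to $\V_4=\la(1\,2),(3\,4)\ra$. An LR-subgroup of a group $A\le\Aut(\Gamma)$ is {\em maximal} if it lies in no larger LR-subgroup of $A$.
\end{definition}

Suppose that the edges of $\Gamma$ are given two colours, with two edges of each colour at every vertex, and let $\C$ be the set of monochromatic cycles. As $\Gamma$ is connected, $\C$ determines the colouring up to an exchange of the colours. Let $\Aut(\Gamma,\C)$ be the group of automorphisms preserving $\C$, and let $\Aut^+(\Gamma,\C)$ be its subgroup preserving each colour.

\begin{definition}
\label{def:LR}
We call $(\Gamma,\C)$ an {\em LR-structure}, and $\C$ an {\em LR-decomposition} of $\Gamma$, if $\Aut^+(\Gamma,\C)$ is vertex-transitive and, whenever distinct cycles $C,D\in\C$ meet at a vertex $v$, some element of $\Aut^+(\Gamma,\C)$ fixes $D$ pointwise and reflects $C$ at $v$. The structure is {\em self-dual} if $\Aut^+(\Gamma,\C)\ne\Aut(\Gamma,\C)$.
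\end{definition}

The two problems are as follows.

\begin{question} {\rm \cite[Question 1]{LR1}}
\label{q}
Can any two LR-decompositions of a finite tetravalent graph be mapped to one another by an automorphism of the graph?
\end{question}

\begin{conjecture} {\rm \cite[Conjecture 8.1]{LR1}}
\label{c}
Every finite LR-structure $(\Gamma,\C)$ with $\Aut^+(\Gamma,\C)\ne\Aut(\Gamma)$ is self-dual.
\end{conjecture}

\begin{theorem} {\rm \cite[Theorem 1.8]{CMP}}
\label{the:solution}
Question~\ref{q} has a positive answer, and Conjecture~\ref{c} holds.
\end{theorem}

As in \cite{CMP}, this will follow from a theorem about groups. For $2$-arc-transitive $A$ with $A_v^{\Gamma(v)}\cong\Sym(4)$, that theorem is the second part of \cite[Theorem 1.9]{CMP}, and the corollary below is \cite[Corollary 1.10]{CMP}.

\begin{theorem}
\label{the:main}
Let $G$ be a maximal LR-subgroup of a discrete arc-transitive group $A\le\Aut(\Gamma)$. Then the normaliser $\N_A(G)$ is arc-transitive and contains $G$ with index $2$, and all maximal LR-subgroups of $A$ are conjugate in $A$.
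\end{theorem}

\begin{corollary}
\label{cor:cor}
An LR-structure $(\Gamma,\C)$ is self-dual whenever some discrete arc-transitive subgroup of $\Aut(\Gamma)$ contains $\Aut^+(\Gamma,\C)$.
\end{corollary}

The proof in \cite{CMP} passes to the tetravalent tree, where the work of Gardiner \cite{Gar}, Weiss \cite{weiss} and Poto\v{c}nik \cite{Pot} leaves six possibilities for $A$, and these are then examined with {\sc Magma}. The proof given here takes place in $\Gamma$ itself, and uses no classification, case analysis or computation. Its main step (Lemma~\ref{lem:rigid}) shows that two LR-subgroups of $A$ define the same cycles if their stabilisers of a single vertex generate a $2$-group. Sylow's theorem in $A_v$ then gives both conclusions of Theorem~\ref{the:main}. The proof occupies Sections~\ref{sec:prelim}--\ref{sec:proof}.

The first part of \cite[Theorem 1.9]{CMP} makes a further assertion: that a discrete group $A$ with $A_v^{\Gamma(v)}\cong\Sym(4)$ which contains an LR-subgroup is never $5$-arc-transitive. We do not prove this assertion, because it is false. In Section~\ref{sec:7AT}, which is independent of the proofs of the results above, we establish the following.

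\begin{proposition}
\label{prop:7}
There is a finite connected tetravalent graph with a $7$-arc-transitive group of automorphisms that induces $\Sym(4)$ on each neighbourhood and contains an LR-subgroup.
\end{proposition}

\section{Preliminary observations}
\label{sec:prelim}

Let $G$ be an LR-group. Being vertex-transitive with two orbits on $\Gamma(v)$, it has exactly two orbits on arcs. It also has two orbits on edges, so each arc-orbit consists of all the arcs underlying one edge-orbit. We call the edge-orbits the {\em colours} of $G$. Each vertex meets two edges of each colour. We call the monochromatic cycles {\em $G$-cycles}, and denote the set of them by $\C(G)$.

The first lemma collects some immediate consequences of the definition; compare \cite[Section 2]{CMP}.

\begin{lemma}
\label{lem:basic}
Let $G$ be an LR-group of automorphisms of $\Gamma$.
\begin{enumerate}
\item[{\rm (a)}] If $(v,u)$ is an arc of a $G$-cycle $C$, and $y$ is any vertex of $C$, then the neighbours of $y$ fixed by $G_{vu}$ are precisely its two neighbours along $C$.
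\item[{\rm (b)}] If $G_v$ is finite, then it is a $2$-group.
\item[{\rm (c)}] If $G\le A\le\Aut(\Gamma)$, then the elements of $A$ that preserve each colour of $G$ form an LR-group. If $A$ is not arc-transitive, this group is $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $G$ preserves colours, an element of $G$ fixing an arc of $C$ fixes $C$ pointwise. Some element of $G_y$ fixes the two neighbours of $y$ along $C$ and swaps the other two. This element fixes $C$ pointwise, and so lies in $G_{vu}$.

(b) Since $|\V_4|=4$, an element of odd order in $G$ that fixes a vertex also fixes its neighbours. By connectedness, such an element is trivial.

(c) The group in question contains $G$, so it is vertex-transitive and its edge-orbits are the two colours. The group that it induces on $\Gamma(v)$ contains $\V_4$ and preserves both orbits of $\V_4$, and hence equals $\V_4$. If $A$ is not arc-transitive, then it has the same two arc-orbits as $G$, and so preserves each colour.
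\end{proof}

The second lemma adapts a classical argument of Tutte \cite{Tutte} for cubic graphs.

\begin{lemma}
\label{lem:tutte}
Let $A\le\Aut(\Gamma)$ be discrete and arc-transitive, and let $C$ be a cycle through a vertex $v$. Then the setwise stabiliser of $C$ in $A_v$ is a $2$-group.
\end{lemma}

\begin{proof}
There are $4\cdot3^{s-1}$ $s$-arcs starting at $v$, and $A_v$ is finite, so there is a largest $s\ge1$ for which $A$ is transitive on $s$-arcs.

Suppose that some $g\in A_v\setminus\{1\}$ of odd order preserves $C$. Since $g$ cannot act on $C$ as a reflection, it fixes $C$ pointwise. Choose a vertex moved by $g$ as close as possible to $C$. Walk $s$ steps along $C$ (going round more than once if necessary), and continue along a shortest path from $C$ to the chosen vertex. The last $s+1$ steps form an $(s+1)$-arc $(x_0,\dots,x_{s+1})$ in which $g$ moves only $x_{s+1}$. Having odd order, $g$ permutes cyclically the three neighbours of $x_s$ other than $x_{s-1}$. Thus the stabiliser of $(x_0,\dots,x_s)$ is transitive on the three extensions of this $s$-arc, and so $A$ is transitive on $(s+1)$-arcs, a contradiction.
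\end{proof}

\section{LR-subgroups of arc-transitive groups}
\label{sec:AT}

\begin{lemma}
\label{lem:rigid}
Let $G$ and $H$ be LR-subgroups of a discrete arc-transitive group $A\le\Aut(\Gamma)$. If $\la G_v,H_v\ra$ is a $2$-group for some vertex $v$, then $\C(G)=\C(H)$.
\end{lemma}

\begin{proof}
Let $u\in\Gamma(v)$, and let $C$ and $D$ be the $G$-cycle and the $H$-cycle containing the edge $\{v,u\}$. By hypothesis, $Q:=\la G_{vu},H_{vu}\ra$ is a $2$-group.

Suppose that an arc $(x,y)$ lies on both $C$ and $D$ and is fixed by $Q$. The $2$-group $Q$ permutes the three neighbours of $y$ other than $x$, so it fixes one of them, say $z$. By Lemma~\ref{lem:basic}(a), applied to $G$ and to $H$, the arc $(y,z)$ again lies on both $C$ and $D$. Starting from $(v,u)$ and from $(u,v)$, we obtain $C=D$ by induction.

Now $G_u$ and $H_u$ both preserve this cycle, so $\la G_u,H_u\ra$ is a $2$-group by Lemma~\ref{lem:tutte}. The hypothesis therefore passes from $v$ to each of its neighbours, and hence to every vertex. It follows that the $G$-cycle and the $H$-cycle through any edge coincide.
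\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
By Lemma~\ref{lem:basic}(c), a maximal LR-subgroup of $A$ consists of all the elements of $A$ that preserve each of its colours. In particular, it is determined by its cycles. Fix a vertex $v$ and, using Lemma~\ref{lem:basic}(b), choose a Sylow $2$-subgroup $P$ of $A_v$ containing $G_v$. Lemma~\ref{lem:rigid} now shows that
\begin{equation}
\label{eq:unique}
\text{$G$ is the only maximal LR-subgroup $H$ of $A$ with $H_v\le P$.}
\end{equation}

If $H$ is any maximal LR-subgroup of $A$, then $H_v$ is a $2$-group, so by Sylow's theorem there is $g\in A_v$ with $(H^g)_v=(H_v)^g\le P$. Hence $H^g=G$ by \eqref{eq:unique}.

If $g\in P$, then $(G^g)_v\le P$, so $G^g=G$ by \eqref{eq:unique}. Thus $P\le\N_A(G)$. For $u\in\Gamma(v)$ we have $|A_v:A_{vu}|=4$, so $|P:P_u|\ge4$, and $P$ is transitive on $\Gamma(v)$. Therefore $\N_A(G)$ is arc-transitive. It consequently permutes the two edge-orbits of $G$ transitively. The kernel of this action is $G$, and so $|\N_A(G):G|=2$.
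\end{proof}

\section{Proof of Theorem~\ref{the:solution} and Corollary~\ref{cor:cor}}
\label{sec:proof}

Let $(\Gamma,\C)$ be an LR-structure, and put $G:=\Aut^+(\Gamma,\C)$. The reflections in Definition~\ref{def:LR} show that $G_v$ induces $\V_4$ on $\Gamma(v)$. As $G$ is vertex-transitive and preserves colours, it is an LR-group with $\C(G)=\C$. Any LR-group containing $G$ has the same two edge-orbits, and so equals $G$. Hence $G$ is a maximal LR-subgroup of every subgroup of $\Aut(\Gamma)$ that contains it.

If $G$ lies in a discrete arc-transitive group $A$, then $\N_A(G)$ preserves $\C(G)=\C$, and it is larger than $G$ by Theorem~\ref{the:main}. So $(\Gamma,\C)$ is self-dual, which proves Corollary~\ref{cor:cor}.

Now let $\Gamma$ be finite, so that $A:=\Aut(\Gamma)$ is discrete. If $G\ne A$, then $A$ is arc-transitive by Lemma~\ref{lem:basic}(c), and Corollary~\ref{cor:cor} applies. This proves Conjecture~\ref{c}.

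Finally, let $\C'\ne\C$ be another LR-decomposition of $\Gamma$, and put $H:=\Aut^+(\Gamma,\C')$. Then $G\ne H$, so one of these groups is proper in $A$, and again $A$ is arc-transitive. Theorem~\ref{the:main} gives $g\in A$ with $G^g=H$, and then $\C^g=\C(G^g)=\C(H)=\C'$. This answers Question~\ref{q} and completes the proof of Theorem~\ref{the:solution}. \qed

\section{LR-subgroups of $7$-arc-transitive groups}
\label{sec:7AT}

On the tetravalent tree $\T_4$, Sylow subgroups can also be used to construct LR-subgroups. The middle paragraph of the next proof is the usual normal form argument for amalgams; see \cite[Chapter I]{Serre}.

\begin{lemma}
\label{lem:exist}
Every discrete arc-transitive group $A\le\Aut(\T_4)$ with $A_v^{\T_4(v)}\cong\Sym(4)$ contains an LR-subgroup.
\end{lemma}

\begin{proof}
Take an edge $\{v,u\}$ and a Sylow $2$-subgroup $P$ of $A_v$. Then $P$ induces a transitive dihedral group of order $8$ on $\T_4(v)$, so $S:=P_u$ is a Sylow $2$-subgroup of $A_{vu}$. Since $A_{vu}$ has index $2$ in the stabiliser of the edge $\{v,u\}$, the group $S$ has index $2$ in a Sylow $2$-subgroup $R$ of that stabiliser. Choose $a\in R\setminus S$. Then $a$ swaps $v$ and $u$, and $aSa=S$. The group $X:=\la P,a\ra$ is arc-transitive, because the orbit $v^X$ contains $\T_4(v)$ and so is closed under taking neighbours.

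We claim that $X_v=P$. Write $g\in X_v$ as $p_0ap_1a\cdots ap_n$ with all $p_i\in P$ and $n$ minimal. As $aSa=S$, we have $p_i\notin S$ for $0<i<n$. Put $g_i:=p_ia\cdots ap_n$ and $v_i:=v^{g_i}$. For $0<i\le n$, the vertex $v_{i-1}=u^{g_i}$ is adjacent to $v_i$. For $0<i<n$, we have $v_{i+1}=u^{p_i^{-1}g_i}\ne v_{i-1}$. So $(v_0,\dots,v_n)$ is an $n$-arc from $v$ to $v$. In a tree this forces $n=0$, which proves the claim.

Thus each vertex-stabiliser in $X$ induces a dihedral group of order $8$ on the four incident edges, and preserves a unique partition of them into two pairs. Working outwards from one edge of the tree, we can colour the edges with two colours so that these pairs are the colour classes at every vertex. This colouring is unique up to exchanging the colours, so each element of $X$ preserves or exchanges them, and some element of $P$ exchanges them. The colour-preserving subgroup $G$ therefore satisfies $X=PG$, and is vertex-transitive. Its vertex-stabiliser induces the subgroup $\V_4$ of the dihedral group that preserves both pairs. Hence the edge-orbits of $G$ are the two colours, and $G$ is an LR-group.
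\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:7}]
We use a well-known example. The incidence graph $\Delta$ of the classical generalised hexagon of order $(3,3)$ is a connected tetravalent graph on $728$ vertices. Its automorphism group $G_2(3).2$ is $7$-arc-transitive and induces $\Sym(4)$ on each neighbourhood (see \cite{Pot,ZPGFF}).

Let $A$ be the group of all lifts of automorphisms of $\Delta$ to its universal cover $\T_4$, and let $K$ be the group of covering transformations. Then $A$ is discrete and $7$-arc-transitive, with $A_v^{\T_4(v)}\cong\Sym(4)$. By Lemma~\ref{lem:exist}, it contains an LR-subgroup $G$.

To obtain a finite example, note that $A=A_vG$ and $A/K\cong\Aut(\Delta)$, so that $G\cap K$ has finite index in $A$. Hence $G\cap K$ contains a normal subgroup $M$ of finite index in $A$. The quotient $\T_4/M$ is a finite cover of $\Delta$, on which $A/M$ acts faithfully and $7$-arc-transitively, inducing $\Sym(4)$ on each neighbourhood. Since $M\le G$, the group $G/M$ has one vertex-orbit and two edge-orbits there, and it induces $\V_4$ on each neighbourhood. So $G/M$ is an LR-subgroup of $A/M$.
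\end{proof}

\begin{remark}
The group $A$ in this proof is the one of type 7-AT in \cite[Table 1]{CMP}. The argument excluding it, at the end of the proof of \cite[Lemma 4.1]{CMP}, uses an equality $G_{\{v,w\}}=(G_{\{v,u\}})^h$ of edge-stabilisers, for a certain $h\in A_v\setminus G$. In the notation used there, this would force $h$ to centralise the involution $q^2k$ that generates the kernel of $G_v$ on $\Gamma(v)$. The defining relations instead give $(q^2k)^h=(q^{-1}r)^2k\ne q^2k$. Theorem~\ref{the:main} covers this group along with all the others, so the conclusions of \cite{CMP} on conjugacy and self-duality stand.
\end{remark}

\end{document}
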